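\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{restated}[1]
{\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\itshape}{\par\medskip}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\var}{\mathtt{var}}
\newcommand{\sat}{\mathtt{sat}}
\newcommand{\cla}{\mathtt{cla}}
\newcommand{\ps}{\mathtt{ps}}
\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Trunc}{\mathtt{Truncate}}
\newcommand{\Scale}{\mathtt{Scale}}

\title{Weighted {\sc MaxSAT} and {\sc \#SAT} on CNF formulas of low rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
S\ae{}ther, Telle and Vatshelle solve weighted {\sc MaxSAT} and {\sc \#SAT}
in polynomial time when given a tree on the variables and clauses that has
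polynomial $\ps$-width. We reach the same conclusion from a weaker
hypothesis. Give each assignment the value $t^{c}$, where $c$ is the weight
of the clauses it falsifies. A cut of the variables arranges these values in
a matrix, and the $\ps$-rank of a tree on the variables is the largest rank
of such a matrix over its cuts. Given only this tree, we find and count the
optimal assignments in time polynomial in the $\ps$-rank and the input
length. The weights are written in binary and may have either sign. A
decomposition of $\ps$-width $k$ gives $\ps$-rank at most $k^2$, while some
formulas with $m$ clauses have $\ps$-rank at most $m+1$ and $\ps$-width
$2^{\Omega(\sqrt m/\log m)}$. We also show that, unless
$\mathrm{FPT}=\mathrm{W[1]}$, {\sc MaxSAT} does not become polynomial under
the hypothesis that every subformula has a small OBDD in a given order,
although {\sc \#SAT} does.
\end{abstract}

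\section{Introduction}

In weighted {\sc MaxSAT} we seek an assignment that satisfies clauses of the
largest total weight, and in {\sc \#SAT} we count the assignments that
satisfy every clause. Both problems become easy if the formula can be split
recursively along cuts that little information has to cross.
S\ae{}ther, Telle and Vatshelle~\cite{STV} measure a cut by the number of
sets of clauses on one side that the variables on the other side can
precisely satisfy. This leads to the parameter $\ps$-width. For a formula of
size $s$ with $n$ variables and $m$ clauses, given with a decomposition of
$\ps$-width $k$, they solve both problems in time $\bigoh(k^3s(m+n))$. The
journal version has $\bigoh(k^3m(m+n))$.

Bova et al.~\cite{BCMS} turned this algorithm into a compilation to
structured d-DNNF. Del Pia~\cite{DelPia} extended it to separable
constraints, with a parameter that agrees with $\ps$-width on CNF formulas.
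All these algorithms need a tree that places the clauses as well as the
variables, and they keep table entries for every precisely satisfiable set.
A separate line of work treats $\beta$-acyclic formulas~\cite{BCM} and
formulas of bounded point-width~\cite{CRZ}.

We weaken the hypothesis of~\cite{STV} in two ways. Our tree contains only
the variables, and we measure a cut by a rank. Let $c(\tau)$ be the weight
of the clauses falsified by the assignment $\tau$. The \emph{$\ps$-rank} of a
tree is the largest rank over $\Q(t)$ of the matrix
$(t^{c(\alpha\cup\beta)})_{\alpha,\beta}$, where $\alpha$ and $\beta$ assign
the two sides of a cut of the tree.

\begin{restated}{thm:main}
Given a formula $F$, integer clause weights in binary, and a variable tree of
$\ps$-rank $\rho$, we can find an optimal assignment for weighted
{\sc MaxSAT}, and count the optimal assignments, deterministically in time
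polynomial in $\rho$ and the input length. With unit weights this solves
{\sc \#SAT}.
\end{restated}

The value $\rho$ need not be known. Nothing is assumed about subformulas, or
about weights other than the given ones. Deleting the clauses from a
decomposition of $\ps$-width $k$ leaves a tree with $\rho\le k^2$, so every
polynomial case of~\cite{STV} is covered, even if the positions of the clauses
are withheld. The converse fails by an exponential margin.

\begin{restated}{thm:gap}
For infinitely many $m$ there is a formula with $m$ clauses and size
polynomial in $m$ that has $\ps$-width $2^{\Omega(\sqrt m/\log m)}$, and
$\ps$-rank at most $m+1$ for every variable tree and all weights.
\end{restated}

The $\ps$-rank is also submultiplicative under unions of formulas. For
example, weighted {\sc MaxSAT} remains polynomial when we add to a formula
with an interval ordering any set of pairwise clashing clauses, however those
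clauses are spread over the variables.

The closest recent work is in knowledge compilation. Onaka et
al.~\cite{ONNY} represent Boolean functions by tensor trains. De Colnet and
Szeider~\cite{dCS} study the cut ranks of a Boolean function on a variable
tree, under the name factor rank. Capelli et al.~\cite{TDD} compile a formula
clause by clause, which is efficient if all its subformulas have few
subfunctions at every cut. Compilation of this kind already counts models
from a tree on the variables alone. Our contribution is to optimization,
where the numbers $t^{c(\tau)}$ are too long to compute with exactly. One
would like the hypothesis used for compilation to suffice here as well. It
does not, even for linear trees and unit weights.

\begin{restated}{thm:hard}
Unless $\mathrm{FPT}=\mathrm{W[1]}$, no algorithm solves {\sc MaxSAT} in time
polynomial in $s$ and $R$ when given a formula of size $s$ and a variable
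order in which every subformula has at most $R$ subfunctions at every prefix.
\end{restated}

Our algorithm squares an approximation of $e^{-\lambda c}$ repeatedly and
compresses it after each squaring. The ingredients come from numerical
analysis and physics. Tree tensor networks and their truncation are developed
in~\cite{HK,Gra,Ose}. Entrywise squaring is used to locate the largest entry
of a tensor in~\cite{EHLMZ}. A series expansion followed by repeated squaring
is used to compute thermal states in~\cite{XTRG}. We show that a single rank
bound controls every stage of this process, so that it gives exact answers
with polynomially many bit operations.

The gain over~\cite{STV} is in the class of instances and in what must be
supplied. When a full decomposition of $\ps$-width $k$ is available, their
running time is better than ours. We also still need a variable tree.

Section~2 has the definitions. Section~3 gives the algorithm and proves
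Theorem~\ref{thm:main}. Section~4 bounds the $\ps$-rank of several classes and
proves Theorem~\ref{thm:gap}. Section~5 proves Theorem~\ref{thm:hard}, and
Section~6 lists open problems.

\section{Framework}

As in~\cite{STV}, a formula $F$ is a multiset $\cla(F)$ of clauses over the
variables $\var(F)$, and $\sat(F,\tau)$ consists of the clauses that the
assignment $\tau$ satisfies. We write $n$ for the number of variables, $m$ for
the number of clauses, and $s$ for $m$ plus the number of literal occurrences.
We assume $n\ge2$. Logarithms are to base 2.

Given weights $w:\cla(F)\to\mathbb Z$, the \emph{cost} of $\tau$ is
\[
 c(\tau)=\sum_{C\notin\sat(F,\tau)}w(C).
\]
The \emph{optimal} assignments of weighted {\sc MaxSAT} are those of minimum
cost. We put $W=\max\{2,\sum_C|w(C)|\}$, so that $|c(\tau)|\le W$.

\subsection{The \texttt{ps}-width of a formula}

A \emph{branch decomposition} of $F$ is a rooted binary tree whose leaves are
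the variables and clauses of $F$. The set of leaves below a node and the
complement of that set are both called \emph{sides}. Every assignment of the
variables in a side satisfies some set of the clauses outside that side. The
\emph{$\ps$-width} of the decomposition is the largest number of different
sets arising in this way from one side. The $\ps$-width of $F$ is the minimum
over its decompositions.

\subsection{The \texttt{ps}-rank of a variable tree}

A \emph{variable tree} $T$ is a rooted tree whose leaves are the variables of
$F$ and whose inner nodes have two children each. Let $X_v$ be the set of
variables below the node $v$. For a function $f$ from assignments to a field,
the \emph{rank of $f$ at $v$} is the rank of the matrix
\[
 M_v(f)=\bigl(f(\alpha\cup\beta)\bigr)_{\alpha,\beta},
\]
where $\alpha$ ranges over the assignments of $X_v$ and $\beta$ over those of
the other variables. The \emph{rank of $f$} is its largest rank at a node
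of $T$.

The \emph{$\ps$-rank} of $(F,w,T)$ is the rank of the function
$\tau\mapsto t^{c(\tau)}$ over the field $\Q(t)$.

\subsection{Networks}

A \emph{network} on $T$ gives every node $v$ a list $b^v_1,\dots,b^v_{r_v}$ of
functions on the assignments of $X_v$. At a leaf the functions are specified
by their values. At an inner node $v$ with children $v'$ and $v''$ they are
specified by coefficients $\gamma^v_{ijl}$, through
\begin{equation}\label{eq:net}
 b^v_i=\sum_{j,l}\gamma^v_{ijl}\; b^{v'}_j\otimes b^{v''}_l .
\end{equation}
Here $\otimes$ is the product of functions on disjoint sets of variables. The
leaf values and the coefficients are rational numbers, which we call the
\emph{entries} of the network. The root has one function, the function
\emph{represented} by the network. The \emph{width} is $\max_v r_v$.

The represented function $f$ depends linearly on the list at any node $v$.
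Hence
\begin{equation}\label{eq:context}
 f=\sum_{i=1}^{r_v} b^v_i\otimes a^v_i
\end{equation}
for functions $a^v_i$ of the variables outside $X_v$. A network for $a^v_i$ is
obtained by replacing the subtree at $v$ with a dummy leaf whose list is
constantly the $i$th unit vector. By (\ref{eq:context}), the rank of $f$ is at
most the width. This argument works over any field, so no network for $t^c$
with entries in $\Q(t)$ has width below the $\ps$-rank.

For real functions we write $\langle f,g\rangle=\sum_\tau f(\tau)g(\tau)$ and
$\norm f=\langle f,f\rangle^{1/2}$.

\section{Repeated squaring for {\sc MaxSAT} and {\sc \#SAT}}

Fix $(F,w,T)$ of $\ps$-rank $\rho$. For large $\lambda$, the function
$e^{-\lambda c}$ is nearly a multiple of the indicator of the optimal
assignments. For $\lambda\le1/W$ it is close to a polynomial in $c$ of low
degree. About $\log W+\log n$ squarings take us from the second range to the
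first. We begin by showing that all the functions on this route have low rank.

\begin{lemma}\label{lem:targets}
For every real $\lambda$, the function $e^{-\lambda c}$ has rank at most
$\rho$. For every real polynomial $P$ of degree at most $q$, the function
$P(c)$ has rank at most $(q+1)\rho$.
\end{lemma}

\begin{proof}
Fix a node $v$. The entries of $M_v(t^c)$ lie in the principal ideal domain
$\Q[t,t^{-1}]$. The columns therefore generate a free module of rank at most
$\rho$. Choosing a basis gives $M_v(t^c)=U(t)V(t)$, where $U$ has at most
$\rho$ columns and all entries are Laurent polynomials. Thus
\[
 M_v(e^{zc})=U(e^z)V(e^z)\qquad\text{for all real }z,
\]
which proves the first claim.

Let $U_i$ and $V_i$ be the $i$th derivatives of the two factors at $z=0$.
Differentiating $j$ times gives
$M_v(c^j)=\sum_{i=0}^j\binom ji U_iV_{j-i}$. So every column of $M_v(P(c))$ is
spanned by the columns of $U_0,\dots,U_q$.
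\end{proof}

We next collect the operations on networks that we need. All running times
count bit operations.

\begin{lemma}\label{lem:ops}
The cost $c$ has a network of width at most $m$. Given networks of widths $R$
and $R'$ for $f$ and $g$, we can compute in polynomial time networks for $f+g$
and $fg$, of widths at most $R+R'$ and $RR'$, and the numbers
$\sum_\tau f(\tau)$ and $\langle f,g\rangle$.
\end{lemma}

\begin{proof}
For $f+g$, concatenate the two lists at every non-root node and add at the
root. For $fg$, take all pairwise products at every node. The indicator that a
clause is falsified is a product of functions of single variables, so it has
width 1, and $c$ is a linear combination of $m$ such indicators.

The sums $\sum_\alpha b^v_i(\alpha)$ satisfy the recursion (\ref{eq:net}) and
can be computed from the leaves up. Each is a sum of products that contain one
entry from each node of the subtree. Putting the entries of each node over a
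common denominator shows that these sums have polynomial length. Finally,
$\langle f,g\rangle$ is the sum of $fg$.
\end{proof}

Call a basis \emph{good} if its elements are pairwise orthogonal and have
norms in $[1,2)$. By Lemma~\ref{lem:ops} we can compute the Gram matrices of
the lists $(b^v_i)_i$ and $(a^v_i)_i$. Rational Gram--Schmidt
orthogonalization, followed by scaling with powers of two, then gives a good
basis for the span of either list in polynomial time.

\begin{lemma}\label{lem:round}
Given a network of width at most $R$ for $f$ and a rational
$\varepsilon\in(0,1]$, we can compute in polynomial time a network for some
$f'$ with $\norm{f-f'}\le\varepsilon$. No list becomes longer, and every entry
has $\bigoh(n\log(2R)+\log(2+\norm f)+\log(1/\varepsilon))$ bits.
\end{lemma}

\begin{proof}
Replace the list at every non-root node by a good basis of its span, computing
all these bases from the input network. Rewrite (\ref{eq:net}) in the new
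bases. The coefficient of $b'\otimes b''$ in a function $b$ is now
$\langle b,b'\otimes b''\rangle/\norm{b'\otimes b''}^2$, which has absolute
value at most $\norm b$. So the entries at the root are bounded by $\norm f$,
and all other entries, including the leaf values, are bounded by 2.

Each value $f(\tau)$ is a sum of at most $R^{2n}$ products, each with one entry
from each of the $2n-1$ nodes. Rounding every entry to a multiple of
$\eta\le1$ therefore changes $f$ by at most
\[
 2^{n/2}\cdot 2n\,(3R)^{2n}(\norm f+1)\,\eta
\]
in norm. Choose a power of two $\eta$ that makes this at most $\varepsilon$
and is within a constant factor of the largest such value.
\end{proof}

The next lemma is the compression step. It magnifies the error by the factor
\[
 K(r,R)=\bigl(R\,2^{4r+4}\bigr)^{2n}.
\]
We can afford this because $\log K$ is polynomial and $K$ does not depend on
the error. It also matters later that $\log K$ grows only logarithmically
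in $R$.

\begin{lemma}\label{lem:trunc}
There is a polynomial-time procedure $\Trunc(f,r,\varepsilon)$ that takes a
network of width at most $R$ for $f$, an integer $1\le r\le R$ and a rational
$\varepsilon\in(0,1]$. It either fails or returns a network of width at most
$r$ for a function $f'$. With $K=K(r,R)$ the following hold.
\begin{enumerate}
\item If it returns $f'$, then $\norm{f'-h}\le K\varepsilon$ for every $h$ with
$\norm{f-h}\le\varepsilon$. The entries of the returned network have
$\bigoh(\log K+\log(2+\norm f)+\log(1/\varepsilon))$ bits.
\item It does not fail if $\norm{f-g}\le\varepsilon$ for some real function $g$
of rank at most $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat the $2n-2$ non-root nodes one at a time. Let $u$ be the current
function and $v$ the next node. Take good bases $(b_i)$ and $(a_j)$ for the
spans of the two lists in (\ref{eq:context}), and write
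\[
 u=\sum_{i,j}S_{ij}\,b_i\otimes a_j .
\]
Perform $r$ steps of Gaussian elimination on $S$, each time pivoting on a
remaining entry of largest absolute value, and stop early if only zeros
remain. This writes $S=S'+E$, where $S'$ is an explicit sum of at most $r$
matrices of rank one and $E$ is the remainder.

Replace $u$ by $u'=\sum_{i,j} S'_{ij}\,b_i\otimes a_j$. This is a sum of at
most $r$ terms $x\otimes y$, where $x$ is a linear combination of the $b^v_i$
and $y$ is a linear combination of the $a^v_i$. We represent $u'$ by making the
functions $x$ the list at $v$, and taking the corresponding linear combinations
of the coefficients at the parent of $v$. No other list changes its length. We
then apply Lemma~\ref{lem:round} with error $\varepsilon$.

After the last node we have a network of width at most $r$, for a function
$f'$. We compute $\norm{f-f'}^2$ by Lemma~\ref{lem:ops}, and fail if
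$\norm{f-f'}>K\varepsilon/2$. This test gives the error bound in item~1.

Let $p$ be the largest absolute value of an entry of $E$. Then
$\norm{u-u'}\le4Rp$. An elimination step at most doubles the largest absolute
value of an entry, so $p\le2^r\norm u$. Hence all intermediate norms are at
most $K(\norm f+1)$. Since we round after each node, the bounds on the length
of the entries and on the time follow.

For item~2, suppose that $\norm{u-g}\le\delta$, where $\delta\ge\varepsilon$.
The orthogonal projection of $g$ onto the span of the $b_i\otimes a_j$ acts on
the rows and columns of $M_v(g)$ separately. It therefore equals
$\sum_{i,j} G_{ij}\,b_i\otimes a_j$ for a matrix $G$ of rank at most $r$. As
the bases are good, $|S_{ij}-G_{ij}|\le\delta$ for all $i,j$.

Suppose $p>0$. Let $B$ be the submatrix of $S$ of order $r+1$ given by the $r$
pivots and a largest entry of $E$. In pivot order we have $B=LDU$. Here $L$ and
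$U$ are triangular, with unit diagonal and entries of absolute value at most 1.
The diagonal matrix $D$ holds the $r+1$ pivots, and each of them has absolute
value at least $2^{-r}p$. In the maximum row sum norm, substitution gives
$\norm{L^{-1}}_\infty,\norm{U^{-1}}_\infty\le2^r$, and so
$\norm{B^{-1}}_\infty\le8^r/p$.

The corresponding submatrix of $G$ is singular, so its distance from $B$ in
this norm is at least $1/\norm{B^{-1}}_\infty$. That distance is also at most
$(r+1)\delta$. Thus $p\le(r+1)8^r\delta$, which is true for $p=0$ as well.
After rounding, the distance to $g$ is at most
\[
 \delta+4R(r+1)8^r\delta+\varepsilon\le R\,2^{4r+3}\delta .
\]
Over all nodes this gives
$\norm{f-f'}\le\varepsilon+(R\,2^{4r+3})^{2n-2}\varepsilon\le K\varepsilon/2$,
so the procedure does not fail.
\end{proof}

The algorithm takes a guess $r$ for the $\ps$-rank and uses the parameters
\begin{align*}
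 \lambda_i&=2^{\,i-\lceil\log W\rceil}, &
 \ell&=\lceil\log W\rceil+\lceil\log(n+5)\rceil,\\
 \Lambda&=2^{n+7}K(r,r^2), &
 \varepsilon_i&=2^{-2n-8}\Lambda^{\,i-\ell}\qquad(0\le i\le\ell).
\end{align*}
Let $q$ be the least positive integer such that
\begin{equation}\label{eq:q}
 K\bigl(r,(q+1)r\bigr)\,2^{\,n+4-q}\le\varepsilon_0 ,
\end{equation}
and put $r_1=(q+1)r$ and $K_1=K(r_1,1+mr_1)$. We have
$\log K(r,(q+1)r)=\bigoh(n(r+\log q))$. Hence $q$, $r_1$, $\log K_1$ and
$\log(1/\varepsilon_0)$ are all polynomial in $n$, $r$ and $\log W$.

For $f\ne0$, let $\Scale(f)$ be $f$ multiplied by the power of two that brings
its norm into $[1,2)$.

\begin{center}
\begin{tabular}{|p{0.92\linewidth}|}
\hline
Procedure 1: Approximating a multiple of $e^{-\lambda_\ell c}$\\
\hline\hline
\textbf{input:} $F$, $w$, $T$ and an integer $r\ge1$\\
\textbf{output:} a network for $f_\ell$, or failure if a call of $\Trunc$ fails\\
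\hline\hline
1.\quad $u\leftarrow1$\\
2.\quad \textbf{for} $j=q,q-1,\dots,1$ \textbf{do}\\
3.\qquad\quad $u\leftarrow\Trunc\bigl(1-(\lambda_0/j)\,c\,u,\ r_1,\ 2^{-q}K_1^{-j}\bigr)$\\
4.\quad $f_0\leftarrow\Trunc\bigl(\Scale(u),\ r,\ 2^{\,n+4-q}\bigr)$\\
5.\quad \textbf{for} $i=0,\dots,\ell-1$ \textbf{do}\\
6.\qquad\quad $f_{i+1}\leftarrow\Trunc\bigl(\Scale(f_i^2),\ r,\ 2^{n+7}\varepsilon_i\bigr)$\\
7.\quad \textbf{return} $f_\ell$\\
\hline
\end{tabular}
\end{center}

The width bounds $R$ used in lines 3, 4 and 6 are $1+mr_1$, $r_1$ and $r^2$,
respectively. They are valid by Lemma~\ref{lem:ops}.

\begin{lemma}\label{lem:proc}
Procedure 1 runs in time polynomial in $r$, $s$ and $\log W$, and it does not
fail if $r\ge\rho$. Whenever it does not fail, there is a positive multiple $h$
of $e^{-\lambda_\ell c}$ with $\norm h\ge1/2$ and
$\norm{f_\ell-h}\le2^{-2n-8}$.
\end{lemma}

\begin{proof}
We follow the run up to its first failure, if any. For each call of $\Trunc$ we
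name a \emph{target} whose distance from the first argument is at most the
third argument.

\emph{Lines 1--3.} Put $z=-\lambda_0c$, so that $|z|\le1$ everywhere. Define
$H_{q+1}=1$ and $H_j=1+(z/j)H_{j+1}$. Then $|H_j|\le3$ and
$H_1=\sum_{j=0}^qz^j/j!$. We claim that before iteration $j$,
\[
 \norm{u-H_{j+1}}\le2^{-q}K_1^{-j}.
\]
This holds for $j=q$. Multiplication by $z/j$ does not increase the norm, so
$H_j$ is a target for line~3. Lemma~\ref{lem:trunc} then gives the claim for
$j-1$. At the end $\norm{u-H_1}\le2^{-q}$. Since $|e^z-H_1|\le2^{1-q}$
everywhere, we get $\norm{u-e^z}\le2^{\,n+2-q}$.

\emph{Lines 4--6.} We show by induction that there is a positive multiple $h_i$
of $e^{-\lambda_ic}$ with
\begin{equation}\label{eq:inv}
 1/2\le\norm{h_i}\le3\qquad\text{and}\qquad\norm{f_i-h_i}\le\varepsilon_i .
\end{equation}
By (\ref{eq:q}) we have $2^{\,n+2-q}\le1/8$. As $\norm{e^z}\ge2/e$, it follows
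that $\norm u\ge1/2$. So $\Scale$ multiplies $u$ by some $\sigma\le4$. Then
$h_0=\sigma e^z$ is within $2^{\,n+4-q}\le1/2$ of $\Scale(u)$, and it is a
target for line~4. Now (\ref{eq:q}) and Lemma~\ref{lem:trunc} give
(\ref{eq:inv}) for $i=0$.

Assume (\ref{eq:inv}) for some $i<\ell$. Then $|f_i+h_i|\le7$ everywhere, so
$\norm{f_i^2-h_i^2}\le7\varepsilon_i$. By the Cauchy--Schwarz inequality,
\[
 \norm{h_i^2}\ge2^{-n/2}\norm{h_i}^2\ge2^{-n-2}.
\]
Since $\varepsilon_i\le2^{-2n-8}$, we get $\norm{f_i^2}\ge2^{-n-3}$. So $\Scale$
multiplies $f_i^2$ by some $\sigma\le2^{n+4}$. The function
$h_{i+1}=\sigma h_i^2$ is a positive multiple of $e^{-\lambda_{i+1}c}$. It is
within $2^{n+7}\varepsilon_i\le1/2$ of $\Scale(f_i^2)$, so it is a target for
line~6 and its norm lies in $[1/2,3]$. Lemma~\ref{lem:trunc} gives
$\norm{f_{i+1}-h_{i+1}}\le\Lambda\varepsilon_i=\varepsilon_{i+1}$. This proves
(\ref{eq:inv}), and we take $h=h_\ell$.

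If $r\ge\rho$, then by Lemma~\ref{lem:targets} every $H_j$ has rank at most
$r_1$ and every $h_i$ has rank at most $r$. So no call fails.

There are $q+1+\ell$ calls, and their arguments have norm $2^{\bigoh(n)}$. By
Lemma~\ref{lem:trunc}, the entries returned by a call have polynomial length,
whatever the length of its input entries. The total time is therefore
polynomial.
\end{proof}

\begin{theorem}\label{thm:main}
Given a formula $F$, integer clause weights in binary, and a variable tree of
$\ps$-rank $\rho$, we can find an optimal assignment for weighted
{\sc MaxSAT}, and count the optimal assignments, deterministically in time
polynomial in $\rho$ and the input length. With unit weights this solves
{\sc \#SAT}.
\end{theorem}

\begin{proof}
Run Procedure 1 with $r=1,2,4,\dots$ until it returns a function $f$. This
happens for some $r\le2\rho$. Let $h$ be as in Lemma~\ref{lem:proc}. Let $\chi$
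be the indicator of the optimal assignments and $N\ge1$ their number.

The function $h$ takes its maximum value $\mu$ exactly on the optimal
assignments, and $\mu\ge2^{-n/2}\norm h\ge2^{-n-1}$. Costs are integers and
$\lambda_\ell\ge n+5$, so every other value of $h$ is at most $2^{-n-5}\mu$.
Hence for all $\tau$,
\begin{equation}\label{eq:final}
 |f(\tau)/\mu-\chi(\tau)|\le2^{-n-5}+2^{-n-7}\le2^{-n-4}.
\end{equation}
In particular, $Z=\sum_\tau f(\tau)$ satisfies $|Z/\mu-N|\le1/16$.

Fix the variables one at a time, each time choosing the value that gives the
larger sum of $f$ over the remaining assignments. These sums can be computed by
Lemma~\ref{lem:ops}, since the indicator of a partial assignment has width~1. We
reach an assignment $\tau^*$ with
$f(\tau^*)\ge2^{-n}Z\ge\frac{15}{16}2^{-n}\mu$. By (\ref{eq:final}) it is
optimal. Moreover,
\[
 \left|\frac{Z}{f(\tau^*)}-N\right|
 \le\frac{1/16+N2^{-n-4}}{1-2^{-n-4}}<\frac12 ,
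\]
so $N$ is the integer nearest to $Z/f(\tau^*)$. With unit weights, the number
of satisfying assignments is $N$ if $c(\tau^*)=0$, and is zero otherwise.
\end{proof}

\section{CNF formulas of polynomial \texttt{ps}-rank}

We first compare $\ps$-rank with $\ps$-width. We then give a second source of
low rank, which depends on the signs of the literals, and combine the two. All
bounds in this section hold for every choice of weights.

\begin{lemma}\label{lem:ps}
Take a branch decomposition of $F$ of $\ps$-width $k$. Delete all subtrees that
contain no variable, and suppress the nodes left with one child. The resulting
variable tree has $\ps$-rank at most $k^2$.
\end{lemma}

\begin{proof}
Each $X_v$ is the set of variables below some node of the decomposition. Let
$\mathcal C$ be the set of clauses below that node. Group the rows $\alpha$ of
$M_v(t^c)$ by the set of clauses outside $\mathcal C$ that $\alpha$ satisfies.
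Group the columns $\beta$ by the set of clauses in $\mathcal C$ that $\beta$
satisfies. This splits the matrix into at most $k^2$ blocks.

Within a block, the falsified weight in $\mathcal C$ depends only on $\alpha$,
and the falsified weight outside $\mathcal C$ depends only on $\beta$. So every
block has rank one.
\end{proof}

Let $\nu(F)$ be the number of sets of clauses of $F$, including the empty set,
whose members can all be falsified by one assignment. The next lemma uses the
inclusion--exclusion expansion that Iwama~\cite{Iwama} applied to counting.

\begin{lemma}\label{lem:nu}
Every variable tree for $F$ has $\ps$-rank at most $\nu(F)$.
\end{lemma}

\begin{proof}
Let $\chi_S$ be the indicator that all clauses in $S$ are falsified. Then
\[
 t^c=\prod_{C\in\cla(F)}\bigl(1+(t^{w(C)}-1)\chi_{\{C\}}\bigr)
 =\sum_{S\subseteq\cla(F)}\chi_S\prod_{C\in S}(t^{w(C)}-1).
\]
Only $\nu(F)$ of the functions $\chi_S$ are nonzero. Each of those is the
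indicator of a partial assignment, and has rank one.
\end{proof}

Two clauses \emph{clash} if one contains the negation of a literal of the
other. In a \emph{hitting formula} every two clauses clash, so $\nu\le m+1$.
More generally, clauses that can be falsified together form a clique in the
\emph{consensus graph}, which joins the pairs that do not clash. Ganian and
Szeider~\cite{GS} parameterize {\sc \#SAT} by the treewidth $b$ of this graph.
Such a graph is $b$-degenerate, so $\nu\le2^bm+1$.

\begin{corollary}\label{cor:union}
Let $F$ be given as the union of two formulas $F_0$ and $H$, which may share
variables, together with a variable tree obtained as in Lemma~\ref{lem:ps} from
a decomposition of $F_0$ of $\ps$-width $k$. Then weighted {\sc MaxSAT} and
{\sc \#SAT} on $F$ can be solved in time polynomial in $k$, $\nu(H)$ and the
input length.
\end{corollary}

\begin{proof}
Attach the variables missing from the tree one at a time above its root. This
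creates no new nontrivial cut of $\var(F_0)$. At every node, the matrix for $F$
is the entrywise product of the matrices for $F_0$ and $H$. Rank is
submultiplicative under entrywise products, so $\rho\le k^2\nu(H)$ by
Lemmas~\ref{lem:ps} and~\ref{lem:nu}. Now apply Theorem~\ref{thm:main}.
\end{proof}

If $F_0$ has an interval ordering, a decomposition of $\ps$-width $\bigoh(m)$
can be found in polynomial time~\cite[Section~5]{STV}. In that case the
corollary needs only the partition into $F_0$ and $H$.

We now show that a single hitting formula can have exponential $\ps$-width.
Adding clauses never lowers the $\ps$-width, so the same holds for its union
with any $F_0$.

\begin{theorem}\label{thm:gap}
For infinitely many $m$ there is a formula with $m$ clauses and size
polynomial in $m$ that has $\ps$-width $2^{\Omega(\sqrt m/\log m)}$, and
$\ps$-rank at most $m+1$ for every variable tree and all weights.
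\end{theorem}

\begin{proof}
Take the affine plane of order $q=2^h\ge16$. Give each of its $q^2+q$ lines $h$
variables, whose values select one of the $q$ points on the line. For each point
$P$ take the clause that is falsified exactly when all lines through $P$ select
$P$. Then $m=q^2$ and $n=(q^2+q)h$. Any two points lie on a common line, so their
clauses clash. Lemma~\ref{lem:nu} gives the bound on the $\ps$-rank.

Consider any branch decomposition. A side with more than one element is the
disjoint union of two smaller sides. By repeatedly passing to the one with more
variables, we find a side with at least $4qh$ and fewer than $8qh$ variables.
Since $n\ge12qh$, its complement contains a second such side. One of the two,
say $S$, contains at most $q^2/2$ clauses.

Let $\mathcal L$ be the set of lines with a variable in $S$, and let
$L=|\mathcal L|$. Then $4q\le L<8qh$. Let $d(P)$ be the number of lines of
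$\mathcal L$ through $P$. We have
\[
 \sum_Pd(P)=Lq\qquad\text{and}\qquad\sum_Pd(P)^2\le Lq+L^2 .
\]
By the Cauchy--Schwarz inequality, at least $q^2/(1+q/L)\ge4q^2/5$ points have
$d(P)\ge1$. At most $q^2/10$ points have $d(P)>10L/q$. So at least $q^2/5$ points
satisfy $1\le d(P)\le10L/q$ and have their clause outside $S$.

The lines of $\mathcal L$ through one such point cover at most $10L$ points. We
can therefore choose greedily at least $q^2/(50L)\ge q/(400h)$ of these points,
no two on a common line of $\mathcal L$. Restricted to the variables in $S$,
their clauses are nonempty and have pairwise disjoint sets of variables. They
can thus be satisfied or left unsatisfied independently, and the $\ps$-width is
at least $2^{q/(400h)}$.
\end{proof}

\section{Formulas whose subformulas have small OBDDs}

Fix an order of the variables. A \emph{subfunction} of a formula at a prefix of
the order is a Boolean function obtained by assigning the variables of the
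prefix. A \emph{subformula} here is any sub-multiset of the clauses.

Suppose every subformula has at most $R$ subfunctions at every prefix. Conjoining
the clauses one at a time then builds an OBDD for $F$, and solves {\sc \#SAT}, in
time polynomial in $s$ and $R$; see~\cite{TDD} for the version on trees. The rank
of a matrix is at most its number of distinct rows, so the Boolean function of
every subformula also has rank at most $R$ at every prefix. Hence the next theorem
shows that the $\ps$-rank in Theorem~\ref{thm:main} can be replaced neither by the
OBDD width nor by the factor rank of the subformulas.

\begin{theorem}\label{thm:hard}
Unless $\mathrm{FPT}=\mathrm{W[1]}$, no algorithm solves {\sc MaxSAT} in time
polynomial in $s$ and $R$ when given a formula of size $s$ and a variable
order in which every subformula has at most $R$ subfunctions at every prefix.
\end{theorem}

\begin{proof}
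We reduce from {\sc Multicolored Clique}, which asks for a clique with one vertex
in each of $d$ color classes and is W[1]-hard with parameter $d$~\cite{FHRV}.
After adding isolated vertices, identify each class with $\{0,\dots,N-1\}$, where
$N=2^h\ge2$. We use positive weights polynomial in $N$ and $d$. They can be
removed by repeating clauses, which creates no new subfunctions.

\emph{A test for equality.} Let $\alpha,\beta\in\{0,\dots,N-1\}$ and
$0\le\ell<h$. Let $a$ and $b$ be the numbers formed by the $\ell$ leading bits of
$\alpha$ and $\beta$, and let $x$ and $y$ be their next bits. Define
\begin{gather*}
 A_\ell(\alpha)=a+1-x,\qquad B_\ell(\beta)=b+y,\qquad
 \kappa_\ell=4^{h-1-\ell},\\
 \Delta(\alpha,\beta)=\sum_{\ell=0}^{h-1}\kappa_\ell
 \bigl(1-|A_\ell(\alpha)-B_\ell(\beta)|\bigr).
\end{gather*}
Both $A_\ell$ and $B_\ell$ take values in $\{0,\dots,2^\ell\}$. If $a=b$, then
term $\ell$ of $\Delta$ is 0 for $x=y$ and $\kappa_\ell$ for $x\ne y$. So
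$\Delta(\alpha,\alpha)=0$.

If $\alpha\ne\beta$, let $\ell_0$ be the length of their longest common prefix.
For $\ell=\ell_0+j$ with $j\ge1$ we have
$|A_\ell(\alpha)-B_\ell(\beta)|\le|a-b|+1\le2^j$. Therefore
\[
 \Delta(\alpha,\beta)\ge
 \kappa_{\ell_0}\Bigl(1-\sum_{j\ge1}\frac{2^j-1}{4^j}\Bigr)
 =\frac{\kappa_{\ell_0}}3>0 .
\]

\emph{Blocks.} The variables are partitioned into blocks. Each block has
\emph{selector} variables, and \emph{auxiliary} variables whose intended values
are functions of the selector. Brackets denote truth values.
\begin{itemize}
\item Each color has a \emph{vertex block}. Its $h$ selector variables encode a
vertex $\beta$. Its auxiliary variables $q_1,\dots,q_{N-1}$ have intended values
$q_j=[\beta<j]$.
\item Each pair of colors has an \emph{edge block}. Its $2h$ selector variables
encode one vertex of each of the two colors. For each of these two vertices
$\alpha$ it has auxiliary variables $p_{\ell,g}$, for $0\le\ell<h$ and
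$0\le g<2^\ell$, with intended values $p_{\ell,g}=[A_\ell(\alpha)\le g]$.
\end{itemize}
For a value $\sigma$ of the selector of a block, let $D_\sigma$ be the clause on
the selector variables that only $\sigma$ falsifies. Put $\Theta=2N^2d(d-1)$. For
every $\sigma$ and every auxiliary variable of the block, add with weight
$\Theta+1$ the clause consisting of $D_\sigma$ and the literal that asserts the
intended value. Every assignment of cost at most $\Theta$ then uses the intended
values.

By adding the clauses $D_\sigma$ themselves, we can charge any nonnegative
function of a selector. In each edge block we charge 1 if the two selected
vertices are not adjacent.

\emph{Links.} We link each edge block to the vertex blocks of its two colors,
which gives $d(d-1)$ links. Consider one link, and let $\alpha$ and $\beta$ be the
vertices of the common color selected by the edge block and the vertex block. For
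$0\le\ell<h$ and $0\le g<2^\ell$, add with weight $2\kappa_\ell$ the clause
\[
 C_{\ell,g}=\bigvee_{g'\le g}p_{\ell,g'}\ \vee
 \bigvee_{j\le(2g+1)2^{h-\ell-1}}q_j .
\]
Under the intended values it is falsified exactly when $A_\ell(\alpha)>g$ and
$B_\ell(\beta)>g$. So $\min\{A_\ell(\alpha),B_\ell(\beta)\}$ clauses with first
index $\ell$ are falsified. We also charge
\[
 N^2+\sum_\ell\kappa_\ell\bigl(1-A_\ell(\alpha)\bigr)
 \qquad\text{and}\qquad
 N^2-\sum_\ell\kappa_\ell B_\ell(\beta)
\]
in the edge block and the vertex block, respectively. Both charges are positive,
since $\sum_\ell\kappa_\ell2^\ell<N^2/2$.

As $2\min\{A,B\}-A-B=-|A-B|$, the link costs $2N^2+\Delta(\alpha,\beta)$ in total.
An assignment therefore has cost at most $\Theta$ exactly when it uses the intended
values, has $\alpha=\beta$ on every link, and selects an edge in every edge block.
Such an assignment exists if and only if there is a multicolored clique.

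\emph{Subfunctions.} Order the variables block by block, with the selector first in
each block. Fix a subformula and a prefix. The prefix splits at most one block. The
number of subfunctions of a conjunction is at most the product of the numbers for
its parts, so we bound the parts separately.

The clauses that lie inside unsplit blocks have at most 2 subfunctions together.
The clauses inside the split block have at most $N^2+1$. Indeed, once the selector
variables in the prefix are fixed, the auxiliary variables in the prefix affect
only whether some clause is already falsified.

In a link, the clauses $C_{\ell,g}$ with a fixed $\ell$ form a chain under
inclusion. So the clauses of the link that belong to the subformula are equivalent
to at most $h$ of them. This gives at most $2^h=N$ subfunctions, and we use this
bound for the at most two links whose edge block is split.

For every other link we use that the $q$-parts of all its clauses form one chain.
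If the edge block lies outside the prefix, the prefix can satisfy at most $h+1$
different subsets of the at most $h$ clauses. If the edge block lies inside the
prefix, the clauses that remain form a chain, so their conjunction is the smallest
of them or the constant true. In both cases there are at most $h+1$ subfunctions.

We may thus take
\[
 R=2(N^2+1)N^2(h+1)^{d(d-1)} .
\]
Since $h=\log N$, this is at most $\phi(d)N^5$ for a computable function $\phi$. An
algorithm polynomial in $s$ and $R$ would make {\sc Multicolored Clique}
fixed-parameter tractable.
\end{proof}

\section{Conclusion}

We have shown that weighted {\sc MaxSAT} and {\sc \#SAT} are polynomial given a
variable tree of polynomial $\ps$-rank. This hypothesis follows from polynomial
$\ps$-width, and it also holds for some formulas of exponential $\ps$-width. The
algorithm uses the clauses only to build a network for $c$. It therefore applies to
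any integer objective given by a network, such as a weighted sum of parity or
cardinality constraints.

The main question we leave open is whether a tree has to be supplied. Can the two
problems be solved in time polynomial in the input length and the least $\ps$-rank,
or even the $\ps$-width, when only the formula is given?

The degree of our polynomial is large, and we have not tried to reduce it. Can the
cubic dependence on $\ps$-width in~\cite{STV} be matched from a variable tree alone?

Finally, we do not claim that our hypothesis covers $\beta$-acyclic formulas or
formulas of bounded point-width. Is there a rank condition that includes them as well?

\end{document}
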